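\documentclass[12pt]{article}
\usepackage{amssymb,amsthm}
\usepackage[leqno]{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\CP{\mathbb{CP}}
\def\J{\mathcal J}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\K{\mathcal K}
\def\O{\mathcal O}
\def\dbar{\bar\partial}
\def\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title{Generic Failure of Foliations\\ by $J$--Holomorphic Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dimension at least 6, consider a homology class of Chern number 2 and minimal area. We show that the almost complex structures admitting no foliation by holomorphic spheres in this class contain a set which is open in $C^0$ and dense in $C^{0,\alpha}$ for every $\alpha<1$. Density fails in $C^1$. For K\"ahler manifolds we find the optimal curvature bound which guarantees a foliation.
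\end{abstract}

\section{Introduction}

Much of the theory of symplectic 4--manifolds rests on families of pseudoholomorphic spheres which foliate the manifold for every tame almost complex structure. Throughout, $(X,\omega)$ is a closed connected symplectic manifold of dimension $2n$. We call $A\in H_2(X;\mathbb Z)$ \emph{$\omega$--minimal} if $\omega(A)>0$ and no spherical class has area in $(0,\omega(A))$.

\begin{theorem}[Gromov \cite{gromov}]\label{thm:gromov}
Let $n=2$, and let $A$ be an $\omega$--minimal class represented by an embedded symplectic sphere of self-intersection zero. Then for every tame $J$ the $J$--holomorphic spheres in the class $A$ foliate $X$.
\end{theorem}

In higher dimensions the condition on the self-intersection is replaced by $c_1(A)=2$. Let $\J$ be the space of smooth tame almost complex structures. For $J\in\J$ let $\M(J)$ be the space of $J$--holomorphic maps $w:S^2\to X$ in the class $A$, modulo the group $G_0$ of M\"obius transformations fixing $0$. Let
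\[
e:\M(J)\to X,\qquad e[w]=w(0).
\]
Following Hind and von Bergmann \cite{HB}, we say that $X$ is \emph{foliated} (\emph{smoothly foliated}) by $J$--holomorphic spheres if $e$ maps some component of $\M(J)$ homeomorphically (diffeomorphically) onto $X$. A foliation gives a continuous section of $e$, even if its leaves form only part of a component. We shall exclude all such sections.

\begin{definition}
Let $\N\subset\J$ be the interior, in the $C^0$ topology, of the set of $J$ for which $e$ has no continuous section.
\end{definition}

The main theorem of \cite{HB} shows that Theorem \ref{thm:gromov} does not extend to $S^2\times M$ when $\dim M\ge4$. It gives a regular path of tame structures along which the product foliation is continued to a family of curves that are not disjoint. That statement concerns one path and one component of the moduli space. Our main result is that the total absence of foliations is the typical situation.

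\begin{theorem}\label{thm:dense}
Let $2n\ge6$ and $c_1(A)=2$.
\begin{enumerate}
\item Suppose that $A$ is $\omega$--minimal, or that $X$ is semipositive (which is automatic if $2n=6$). Then the $C^0$--open set $\N$ is dense in $\J$ in the $C^{0,\alpha}$ topology, for every $\alpha<1$.
\item Let $X=S^2\times M$ with a product form, where $M$ is any closed symplectic manifold, and let $A=[S^2\times pt]$. Every product structure lies in the $C^{0,\alpha}$ closure of $\N$ for all $\alpha<1$. All structures sufficiently $C^1$--close to it give smooth foliations.
\end{enumerate}
The same holds with compatible structures in place of tame ones.
\end{theorem}

By part 2, the range of $\alpha$ is optimal. If $c_1(A)>2$ there are more curves from which to assemble a foliation. For example, the lines in $\CP^3$ include the twistor fibres. Even this freedom does not rescue Gromov's theorem.

\begin{theorem}\label{thm:anyc1}
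Let $2n\ge6$ and let $A$ be any $\omega$--minimal class. Then $\N\ne\emptyset$.
\end{theorem}

We do not know whether $\N$ is dense when $c_1(A)>2$, or whether the hypothesis in part 1 of Theorem \ref{thm:dense} can be dropped.

Integrable structures behave differently. Let $H$ be the holomorphic bisectional curvature, normalized to be the Gauss curvature when $n=1$. It is proved in \cite{HB} that a K\"ahler manifold is smoothly foliated if $A$ is $\omega$--minimal, $GW^X_{0,1,A}(pt)=1$ and $H>-\pi/\omega(A)$. We determine the best constant, and the dimensions in which a curvature bound is needed.

\begin{theorem}\label{thm:kahler}
Let $(X,\omega,J)$ be K\"ahler, and let $A$ be $\omega$--minimal with $GW^X_{0,1,A}(pt)=1$. Then $X$ is smoothly foliated in each of these cases:
\begin{enumerate}
\item[(a)] $H>-2\pi/\omega(A)$;
\item[(b)] $n\le3$;
\item[(c)] some $\xi\in H^2(X;\R)$ satisfies $\xi(A)\ne0$ and $\xi^2=0$.
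\end{enumerate}
For every $n\ge4$ there is such an $X$, with $H\ge-2\pi/\omega(A)$, which is not foliated.
\end{theorem}

In particular, if $[S^2\times pt]$ is $\omega$--minimal, then \emph{every} compatible integrable structure on $S^2\times M$ gives a smooth foliation.

Part (a) is the argument of \cite{HB} with the constant tracked, and the new point is its optimality. Our example is a familiar scroll with a jumping fibre \cite{BW}, for which we estimate the curvature. For (b), compare the classification of Campana and Peternell \cite{CP}. Part (c) is a form of Mori's bend-and-break argument. Related results for Fano families are due to Weber and Wi\'sniewski \cite{WW} and to Li \cite{Li}.

In \cite{HB} the foliation is destroyed by reversing the orientation of the linearized evaluation map along one curve. We use a nonlinear version of this idea, a fold of the evaluation map itself, built so that it acts on all relevant curves at once. Section \ref{sec:non} constructs the fold and proves Theorems \ref{thm:dense} and \ref{thm:anyc1}. Section \ref{sec:int} proves Theorem \ref{thm:kahler}.

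\section{Non-existence of Foliations}\label{sec:non}

\subsection{A Cauchy--Riemann Equation with a Fold}

Let $Tg(\zeta_0)=\frac1\pi\int_\C g(\zeta)(\zeta_0-\zeta)^{-1}\,d\mathrm{vol}$ be the Cauchy transform. Thus $\dbar Tg=g$, and $T\dbar\phi=\phi$ for compactly supported $\phi$. Fix an integer $d\ge1$. The following estimate lets us treat all branched covers of degree at most $d$ uniformly.

\begin{lemma}\label{lem:koebe}
Let $p$ be a polynomial of degree $k$, $1\le k\le d$. Suppose that $|g|\le|p'|/\lambda$ and that $g$ vanishes outside $\{|p|\le\lambda\}$. Then
\[
|Tg|\le 8d^2\min\{1,(\lambda/|p|)^{1/d}\}.
\]
\end{lemma}

\begin{proof}
Fix $\zeta_0$, and let $S$ consist of $p(\zeta_0)$ and the critical values of $p$, so that $|S|\le d$. On the disc about $z\notin S$ of radius $\dist(z,S)$, each branch $\zeta$ of $p^{-1}$ is univalent and omits $\zeta_0$. Koebe's quarter theorem gives $|\zeta'(z)|\dist(z,S)\le4|\zeta(z)-\zeta_0|$. Changing variables,
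\[
|Tg(\zeta_0)|\le\frac1{\pi\lambda}\int_{|z|\le\lambda}\sum_{\rm branches}\frac{|\zeta'(z)|}{|\zeta(z)-\zeta_0|}
\le\frac{4d}{\pi\lambda}\sum_{c\in S}\int_{|z|\le\lambda}\frac1{|z-c|}\le8d^2.
\]
The function $p\,(Tg)^k$ is holomorphic on $\{|p|>\lambda\}$ and bounded at infinity. The maximum principle now gives the second bound.
\end{proof}

Write points of $\C^n$ as $(z,u)$, with $u=(u_1,\dots,u_{n-1})$. We need two components of $u$, and this is where $n\ge3$ is used. Choose a smooth $\chi:\C\to[0,1]$ with compact support in $\{|z|<1\}$ and equal to $1$ on $\{|z|\le\frac12\}$. Choose a smooth $f:\R\to[-1,1]$ with $f(x)=\sgn x$ for $|x|\ge\frac12$. Put
\[
b=24d^2\sup|\dbar\chi|,\qquad \ell=b+3.
\]
Fix $0<\kappa<\frac12$ with $b(2\kappa)^{1/d}\le\frac1{20}$, and set $\eta=\kappa/20$. Let $\psi(u)\in[0,1]$ be smooth, compactly supported, and equal to $1$ for $|u|\le3\ell$. Define $F=(F_1,F_2,0,\dots,0):\C^n\to\C^{n-1}$ by
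\begin{align*}
F_1(z,u)&=-2\,\psi(u)\,f(\re(u_2/z))\;\dbar\big(\chi(z/\kappa)\big),\\
F_2(z,u)&=\psi(u)\,f(\re u_1)\;\dbar\big(z\chi(z)\big).
\end{align*}
This is a smooth map with compact support. In the equation $\dbar u=F(z,u)$, the term $F_2$ records the sign of $\re u_1$ in the slope of $u_2$. Closer to $z=0$, the term $F_1$ reads this slope and pushes $u_1$ to the opposite side.

\begin{lemma}\label{lem:fold}
Let $p$ be a nonconstant polynomial of degree at most $d$, and let $\Omega$ be a component of $\{|p|<R\}$, where $R\ge1$. Let $u:\Omega\to\C^{n-1}$ be continuous, and suppose that for some constant $a\in\C^{n-1}$
\begin{equation}\label{eq:approx}
\big|u-a-T\big(1_\Omega F(p,u)\,\overline{p'}\big)\big|\le\eta\quad\text{on }\Omega.
\end{equation}
Suppose also that $u=(t,0,\dots,0)$ at some zero of $p$ in $\Omega$, where $t\in[-\ell,\ell]$. Then $s=\re a_1$ satisfies:
\begin{enumerate}
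\item[(i)] $|\re u_1-s|\le\frac1{10}$ wherever $|p|\ge\frac12$;
\item[(ii)] $|s-t|\le\ell-2$;
\item[(iii)] if $\frac35\le|s|\le\frac65$, then $t\sgn s<-\frac12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v$ be the Cauchy transform in \eqref{eq:approx}. Lemma \ref{lem:koebe}, with $\lambda=\kappa$ and $\lambda=1$, gives $|v|\le b$ and $|v_1|\le b(\kappa/|p|)^{1/d}$. This proves (i) and (ii). It also shows that $|u|\le3\ell$, so $\psi(u)=1$.

Suppose that $|s|\ge\frac35$, and let $\sigma=\sgn s$. By (i), $f(\re u_1)=\sigma$ wherever $\dbar\chi(p)\ne0$. Hence $v_2=\sigma p\chi(p)$ on $\Omega$. Evaluating at the given zero of $p$ shows that $|a_2|\le\eta$. On $\{\kappa/2\le|p|\le\kappa\}$ we therefore have $|u_2/p-\sigma|\le4\eta/\kappa=\frac15$, and so $f(\re(u_2/p))=\sigma$ there. Hence $v_1=-2\sigma\chi(p/\kappa)$ on $\Omega$. Thus $|t-s+2\sigma|\le\eta$, which implies (iii).
\end{proof}

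\subsection{Barriers}

We compare pointed spheres, possibly holomorphic for different structures, by
\[
\dist([w],[w'])=\inf_{\phi\in G_0}\sup_{S^2}\dist(w,w'\circ\phi).
\]
This induces the usual topology on each $\M(J)$. We use Gromov compactness in the form proved by Ivashkovich and Shevchishin \cite[Theorem 1.1]{IS}: if $J_k\to J$ in $C^0$, then any sequence of genus zero stable $J_k$--holomorphic maps of bounded area has a subsequence converging to a stable $J$--holomorphic map. The convergence is uniform, and is in $W^{1,q}_{loc}$ for all $q<\infty$ away from the nodes.

\begin{definition}
Let $\gamma:[-\ell,\ell]\to X$ be an embedded arc, and let $\K\subset e^{-1}(\gamma)\subset\M(J)$ be compact. Define $t:\K\to[-\ell,\ell]$ by $e=\gamma\circ t$. We call $\gamma$ a \emph{barrier} for $\K$ if there is a function $s:\K\to\R$ satisfying (ii) and (iii) of Lemma \ref{lem:fold}, such that each point of $\K$ has a neighborhood on which $s$ oscillates by less than $\frac12$.
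\end{definition}

\begin{lemma}\label{lem:barrier}
Let $\gamma$ be a barrier for $\K$. There is a $\delta>0$ such that, for any $J'$, no continuous lift $c:[-\ell,\ell]\to\M(J')$ of $\gamma$ stays within distance $\delta$ of $\K$.
\end{lemma}

\begin{proof}
Choose $\delta$ so that $s$ differs by less than $\frac12$ at points of $\K$ at distance at most $3\delta$, and so that $\dist(\gamma(t),\gamma(t'))\le\delta$ implies $|t-t'|<\frac14$. Suppose that a lift $c$ exists. Choose $-\ell=t_0<\dots<t_m=\ell$ with consecutive points $c(t_i)$ within $\delta$ of each other. Choose $c_i\in\K$ within $\delta$ of $c(t_i)$.

The numbers $s_i=s(c_i)$ move in steps smaller than $\frac12$. By (ii), $s_0<-\frac65$ and $s_m>\frac65$. So there are $i<j$ with $s_i\in[-\frac65,-\frac35]$ and $s_j\in[\frac35,\frac65]$. By (iii), $t_i>\frac14$ and $t_j<-\frac14$. This contradicts $t_i<t_j$.
\end{proof}

\subsection{Small Perturbations}

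Here $c_1(A)=2$, and we take $d=1$. Say that $J$ is \emph{transverse over} a closed ball $V\subset X$ if every stable $J$--holomorphic map in the class $A$ which meets $V$ is a simple regular sphere, and $e$ is a local diffeomorphism at each point of $e^{-1}(V)$.

\begin{proposition}\label{prop:small}
Let $J$ be transverse over $V$. Then there are $J_\eps\in\N$, equal to $J$ outside $V$, which are bounded in $C^1$ and converge to $J$ in $C^0$ as $\eps\to0$. If $J$ is compatible, the $J_\eps$ can be chosen compatible.
\end{proposition}

\begin{proof}
The set $e^{-1}(V)$ is compact, so it is a finite union of disjoint sheets $\Sigma_1,\dots,\Sigma_N$, each mapped homeomorphically onto $V$. Let their mutual distances exceed $3\delta_0$. By Gromov compactness, $J$ has a $C^0$--open neighborhood $\mathcal U$ with the following property. For $J'\in\mathcal U$, the part of $\M(J')$ over $V$ is compact and lies within $\delta_0$ of $\bigcup\Sigma_j$, and no nodal stable map in the class $A$ meets $V$. If $N=0$ we may take $J_\eps=J$. Otherwise we place one fold in each sheet.

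\medskip\noindent\emph{The perturbation.}
Pick distinct interior points $x_1,\dots,x_N$ of $V$, and let $[w_j]\in\Sigma_j$ lie over $x_j$. Since $e$ is a local diffeomorphism over $V$, each $w_j$ is an immersion at every point mapped into $V$. Choose disjoint charts $(z,u)$ in $V$, centered at the $x_j$, such that $w_j(\zeta)=(\zeta,0)$ for $|\zeta|\le R_0$ and $J=i$ along $\{u=0\}$.

Let $\nu=\partial/\partial(\operatorname{Im}z)$, let $e_a$ be a real basis of $\C^{n-1}$, and write $F=\sum F^ae_a$. Choose fields $S_a$ of $J$--antilinear endomorphisms with $JS_a\nu=-2(0,e_a)$. In the compatible case choose them symmetric, which is possible by \cite[Lemma 3.2.2]{MS}. In each chart set
\[
J_\eps=J\exp\Big(\eps\sum_aF^a\Big(\frac zr,\frac u{\eps r}\Big)S_a\Big),
\qquad \gamma_j(t)=(0,\eps rt,0,\dots,0).
\]
We shall first fix $r$ small, and then let $\eps\to0$. The $J_\eps$ are almost complex structures with the required size and support, and they are compatible if $J$ is. Below, $C$ is independent of $r$ and $\eps$, and $o(1)$ refers to $\eps\to0$ with $r$ fixed.

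Let $\K_j$ be the compact set of points of $\M(J_\eps)$ over $\gamma_j$ at distance at most $\delta_0$ from $\Sigma_j$. We claim that $\gamma_j$ is a barrier for $\K_j$.

\medskip\noindent\emph{A global estimate.}
As $\eps\to0$, the elements of $\K_j$ converge to $[w_j]$ in $W^{1,4}$. Choose two more immersed points of $w_j$, whose images are not among the $x_k$, and codimension two discs transverse to $w_j$ there. Normalize parametrizations by requiring these two points to map to the discs. Each element of $\K_j$ then has a unique normalized representative $w$ near $w_j$, which depends continuously on that element.

On normalized maps, the linearization of $w\mapsto(\dbar_Jw,w(0))$ at $w_j$ is invertible, because $w_j$ is regular and $e$ is a local diffeomorphism. By the inverse function theorem,
\[
\|w-w_j\|_{W^{1,4}}\le C\big(\|\dbar_Jw\|_{L^4}+\dist(w(0),x_j)\big).
\]
We have $|\dbar_Jw|\le C\eps|dw|$. Moreover $\dbar_Jw$ is supported in a set of area at most $Cr^2$, since $w_j$ is immersed over $V$ and $w\to w_j$ uniformly. Hence, for small $\eps$,
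\begin{equation}\label{eq:global}
\|w-w_j\|_{W^{1,4}}\le C\eps r^{1/2}.
\end{equation}

\noindent\emph{The local equation.}
On $\{|\zeta|<R_0\}$ write $w=(z,\eps\xi)$. By \eqref{eq:global}, $|\xi|\le Cr^{1/2}$, $z\to\zeta$ uniformly, and $\partial w/\partial(\operatorname{Im}\zeta)\to\nu$ in $L^4$. Along $w$ we have $|J-i|\le C\eps|\xi|$. The $u$--component of the equation $\dbar_{J_\eps}w=0$, divided by $\eps$, therefore reads
\[
\dbar\xi=F(\zeta/r,\xi/r)+E_1+E_2,\qquad |E_1|\le Cr^{1/2},\quad\|E_2\|_{L^4}=o(1).
\]
Taking Cauchy transforms over this disc gives
\[
\xi=T\big(F(\zeta/r,\xi/r)\big)+h+TE_1+TE_2,
\]
where $h$ is holomorphic and $|h|\le Cr^{1/2}$. The last term is uniformly $o(1)$. On $\{|\zeta|\le R_0/2\}$ the $C^{0,3/4}$ norm of $h+TE_1$ is at most $Cr^{1/2}$. So this function oscillates by at most $Cr^{5/4}$ on $\{|\zeta|\le r\}$.

It follows that $U(\zeta)=\xi(r\zeta)/r$ satisfies \eqref{eq:approx} on the unit disc, with $p(\zeta)=\zeta$ and with error $Cr^{1/4}+o(1)$. Choose $r$, and then $\eps$, so small that this error is at most $\eta$. Lemma \ref{lem:fold} assigns to $w$ a number $s$ satisfying (ii) and (iii). By (i), $s$ is within $\frac1{10}$ of $\re U_1(\frac34)$, which is continuous on $\K_j$. This proves the claim.

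\medskip\noindent\emph{Conclusion.}
Fix such an $\eps$, with $J_\eps\in\mathcal U$. Suppose that $J'_k\to J_\eps$ in $C^0$ and that each $\M(J'_k)\to X$ has a continuous section. Since $V$ is connected, over $V$ the section stays within $\delta_0$ of a single sheet $\Sigma_j$. After passing to a subsequence, $j$ is independent of $k$. By Gromov compactness, the restrictions of the sections to $\gamma_j$ approach $\K_j$ uniformly. This contradicts Lemma \ref{lem:barrier}, so $J_\eps\in\N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
A family bounded in $C^1$ and convergent in $C^0$ converges in $C^{0,\alpha}$ for all $\alpha<1$. For part 1 it therefore suffices to show that a $C^\infty$--generic $J$, tame or compatible, is transverse over some ball.

For generic $J$ all simple spheres are regular \cite[\S3.1]{MS}. Let $Q\subset X$ be the compact set swept out by the reducible or multiply covered stable maps in the class $A$. If $A$ is $\omega$--minimal, then $Q=\emptyset$. If $X$ is semipositive and $J$ is generic, then $Q$ is covered by countably many smooth images of manifolds of dimension at most $2n-2$ \cite[Theorem 6.2.6 and \S6.6]{MS}. In both cases $e$ is, over the nonempty open set $X\setminus Q$, a proper map of $2n$--manifolds. Take for $V$ a small ball about a regular value.

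For part 2, let $J$ be a product structure. A stable map in the class $A$ projects to a map of zero area in $M$, so it is a fibre $S^2\times\{pt\}$. The fibres are regular and $e$ is a diffeomorphism. Hence $J$ is transverse over every ball, and Proposition \ref{prop:small} applies.

Finally, the map $w\mapsto(\dbar_{J'}w,w(0))$ and its linearization depend continuously on $J'$ in the $C^1$ topology. So for $J'$ sufficiently $C^1$--close to $J$, the inverse function theorem gives through each point exactly one pointed curve near the fibre, and this curve depends smoothly on the point. By compactness there are no other curves. Thus $e$ is again a diffeomorphism.
\end{proof}

\subsection{Arbitrary Chern Number}

Now let $A$ be any $\omega$--minimal class. The curves through a point may have all tangent directions, so we use a fold which is extremely thin in the $z$--direction. At that scale every curve looks like a branched cover of a horizontal disc.

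Fix a Darboux ball $B=B_{R_0}\subset\C^n$ and a compatible $J_0$ equal to $i$ on $B$. For $\delta<R_0/2$, let $\J(\delta)$ be the set of all almost complex structures equal to $J_0$ outside $B_\delta$. Replace the potential $|y|^2$ of $\omega$ on $B$ by a convex increasing function of $|y|^2$ which is constant on $B_\delta$ and agrees with $|y|^2$ outside $B_{2\delta}$. This gives a form $\omega^\delta$, cohomologous to $\omega$, which vanishes on $B_\delta$ and equals $\omega$ outside $B_{2\delta}$. It is nonnegative on $J$--complex lines for all $J\in\J(\delta)$. So for these $J$, a holomorphic sphere in the class $A$ has area at most $\omega(A)$ outside $B_{2\delta}$.

We use two classical facts \cite{Sto}. By Bishop's theorem, a sequence of analytic curves of locally bounded area has a subsequence converging to an analytic curve, and area does not increase in the limit. By the theorem of Stoll and Bishop, an analytic curve in $\C^n$ with area at most $d_0\pi R^2$ in every $B_R$ is algebraic of degree at most $d_0$.

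\begin{lemma}\label{lem:z}
There is a holomorphic function $z$ on $B$, with $z(0)=0$ and $dz(0)\ne0$, which does not vanish identically on any irreducible closed analytic curve in $B$ through $0$ of area at most $\omega(A)$.
\end{lemma}

\begin{proof}
Let $d_0=\omega(A)/\pi R_0^2$. The irreducible algebraic curves through $0$ of degree at most $d_0$ form finitely many finite dimensional families. Consider polynomials of degree at most $m$ which vanish at $0$. Vanishing on a given curve imposes at least $m$ conditions on them, since the powers of a nonconstant coordinate are linearly independent on the curve. So for large $m$ a generic such polynomial $P$ vanishes on none of these curves, and $dP(0)\ne0$.

We claim that $z(y)=P(y/\lambda)$ works for small $\lambda$. Otherwise there are $\lambda_k\to0$ and curves $\Gamma_k$ as in the statement with $\lambda_k^{-1}\Gamma_k\subset\{P=0\}$. By monotonicity, $\lambda_k^{-1}\Gamma_k$ has area at most $d_0\pi R^2$ in $B_R$ for $R\le R_0/\lambda_k$. A subsequence converges to an algebraic curve through $0$, of degree at most $d_0$, contained in $\{P=0\}$. This is a contradiction.
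\end{proof}

Complete $z$ to holomorphic coordinates $(z,u)$, centered at $0$, near a closed ball $\overline B_{\delta_1}$ with $\delta_1<R_0/2$.

\begin{lemma}\label{lem:disc}
There are $R,\delta>0$ and an integer $d$ with the following property. Let $J\in\J(\delta)$ be such that $z$ is $J$--holomorphic on $B$. Let $w$ be a $J$--holomorphic sphere in the class $A$ with $w(0)\in B_\delta$. Then for some $R'\in[R/2,R]$, the component $\Delta$ of $w^{-1}(B_{\delta_1}\cap\{|z|<R'\})$ containing $0$ is a smoothly bounded disc, which $z\circ w$ maps properly onto $\{|z|<R'\}$ with degree at most $d$.
\end{lemma}

\begin{proof}
We first show that for small $R$ and $\delta$, the component of $w^{-1}(\overline B_{\delta_1}\cap\{|z|\le R\})$ containing $0$ is mapped into the open ball $B_{\delta_1}$. Otherwise, take counterexamples with $R,\delta\to0$. By the area bound and Bishop's theorem, a subsequence of their images converges in $B\setminus\{0\}$ to an analytic curve of area at most $\omega(A)$. This curve extends across $0$ by the Remmert--Stein theorem. Its intersection with $\{z=0\}$ contains a continuum joining $0$ to $\partial B_{\delta_1}$. So $z$ vanishes on one of its components through $0$, contrary to Lemma \ref{lem:z}.

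Fix such an $R$, and decrease $\delta$ so that $\delta<\delta_1$ and $|z|<R/4$ on $B_{2\delta}$. Let $R'\in[R/2,R]$ be a regular value of $|z\circ w|$. Then $z\circ w$ is proper on $\Delta$. The part of $\Delta$ over $\{R/4<|z|<R/2\}$ has area at most $\omega(A)$, which bounds the degree by a constant $d$ independent of $J$ and $w$.

The complement of $\overline\Delta$ consists of discs $D_1,\dots,D_q$. We have $|z|=R'$ on $\partial D_i$ and $|z|>R'$ just inside $D_i$. By the maximum principle, $w(D_i)$ leaves $B$. Capping $w(D_i)$ off inside $B_{\delta_1}$ gives a spherical class of area $\int_{D_i}w^*\omega^{\delta_1}>0$. These areas add up to $\omega(A)$. Minimality forces $q=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:anyc1}]
Construct $F$ using the integer $d$ of Lemma \ref{lem:disc}. For small $\rho>0$ put $r=\rho^{4d}$, and use the coordinates $Z=z/r$, $U=u/\rho$. Define
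\[
J_\rho(\dot Z,\dot U)=\big(i\dot Z,\;i\dot U-2iF(Z,U)\,\overline{\dot Z}\,\big)
\]
on the support of $F(Z,U)$, and $J_\rho=J_0$ elsewhere. For small $\rho$ we have $J_\rho\in\J(\delta)$. Along a $J_\rho$--holomorphic curve, $p=Z$ is holomorphic and $\dbar U=F(p,U)\overline{p'}$. Let $\gamma(t)$ be the point $Z=0$, $U=(t,0,\dots,0)$.

\medskip\noindent\emph{Taming.}
Let $\theta$ be a cutoff function supported in $B_{\delta_1}$ and equal to $1$ near $0$. Put
\[
\omega_\rho=\omega+K\rho^2dd^c(\theta\Phi),\qquad \Phi=\log\big(r^2+|z|^2+|u|^{8d+2}\big).
\]
The function $\Phi$ is plurisubharmonic, and it is uniformly bounded in $C^2$ on the support of $d\theta$. So for fixed $K>0$ and small $\rho$, all forms on the segment from $\omega$ to $\omega_\rho$ are K\"ahler on $B$.

On compact sets in the coordinates $(Z,U)$,
\[
\rho^{-2}\omega_\rho\longrightarrow\omega_U+K\,dd^c\log(1+|Z|^2),
\]
where $\omega_U$ is a constant K\"ahler form on the $U$--factor. For large $K$ this limit tames $J_\rho$ on the support of $F$. Hence $\omega_\rho$ tames $J_\rho$ for small $\rho$. By Moser's theorem, $\phi^*\omega_\rho=\omega$ for some $\phi$ isotopic to the identity. It thus suffices to show that $e$ has no continuous section for any $J'$ sufficiently $C^0$--close to $J_\rho$.

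\medskip\noindent\emph{The barrier.}
By minimality there is no bubbling, so $\K=e^{-1}(\gamma)\subset\M(J_\rho)$ is compact. Let $[w]\in\K$, and let $\Delta$ be given by Lemma \ref{lem:disc}, with degree $k\le d$. Glue a disc to $\overline\Delta$ so that $p=Z\circ w$ extends over it with a single pole of order $k$, and uniformize the resulting sphere. This identifies $p$ with a polynomial of degree $k$, and $\Delta$ with $\{|p|<R'/r\}$. On $\Delta$ we have
\[
U=h+Tg,\qquad g=1_\Delta F(p,U)\overline{p'},
\]
where $h$ is holomorphic. By Lemma \ref{lem:koebe}, $|Tg|\le b$, and so $|h|\le C/\rho$. Here and below $C$ is independent of $w$ and $\rho$.

Let $\Omega$ be the component of $\{|p|<r^{-1/2}\}$ containing the marked point. In a disc coordinate on $\Delta$, the function $rp/R'$ is a Blaschke product of degree $k$. So $\Omega$ is covered by $k$ discs of hyperbolic radius at most $Cr^{1/(2d)}=C\rho^2$. By the Schwarz lemma, $h$ oscillates by at most $C\rho$ on $\Omega$.

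The function $T(g-1_\Omega g)$ is holomorphic on $\Omega$. By Lemma \ref{lem:koebe} it is bounded by $br^{1/(2d)}=b\rho^2$ on $\partial\Omega$, and hence on $\Omega$. Thus $U$ satisfies \eqref{eq:approx} on $\Omega$ once $\rho$ is small, and Lemma \ref{lem:fold} gives a number $s$ satisfying (ii) and (iii).

To control the oscillation of $s$, join the marked point within $\Omega$ to a point where $|p|=1$. For all nearby curves in $\K$, the same path in $S^2$ lies in the corresponding set $\Omega$. By (i), their numbers $s$ are within $\frac1{10}$ of the value of $\re U_1$ at the endpoint, which varies continuously. So $\gamma$ is a barrier for $\K$.

As $J'\to J_\rho$ in $C^0$, the $J'$--holomorphic spheres over $\gamma$ approach $\K$, by Gromov compactness and minimality. Lemma \ref{lem:barrier} now completes the proof.
\end{proof}

\section{Foliations for Integrable Complex Structures}\label{sec:int}

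Assume the hypotheses of Theorem \ref{thm:kahler}. Then $c_1(A)=2$ and all curves in the class $A$ are simple. The space $\M=\M(J)$, with its reduced structure, is a compact complex space. It is a $\CP^1$--bundle over the space of unpointed curves. A curve $w$ is \emph{free} if every summand in the splitting of $w^*TX$ into line bundles has nonnegative degree. Let $\M'\subset\M$ be the analytic subset of nonfree curves, and let $\M_0$ be the closure of its complement.

\begin{lemma}\label{lem:finite}
The space $\M_0$ is irreducible, and $e:\M_0\to X$ is bimeromorphic. If this map is finite, then $X$ is smoothly foliated.
\end{lemma}

\begin{proof}
For a free curve, $w^*TX$ has degree $2$ and receives the nonzero map $dw$ from $\O(2)$. Hence $w^*TX=\O(2)\oplus\O^{n-1}$. So $w$ is regular, $e$ is a local biholomorphism at $[w]$, and $[w]$ counts $+1$ toward the Gromov--Witten invariant.

For a nonfree curve, the sections of $w^*TX$ do not span any fibre. Sard's theorem, applied to the strata of $\M'$, shows that $e(\M')$ is a proper analytic subset of $X$. Each point outside this subset lies on exactly one pointed curve. This proves the first assertion.

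A finite bimeromorphic map onto a manifold is biholomorphic. In that case $X$ is a $\CP^1$--bundle. Its fibres have trivial normal bundle, so they are free, and $\M_0$ is a component of $\M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kahler}]
In each of the three cases we show that $e|_{\M_0}$ is finite.

(a) Each summand $L$ of $w^*TX$ is a holomorphic quotient. Curvature does not decrease in quotients \cite[p.~79]{GH}, so
\[
\deg L\ge\frac{\min H}{2\pi}\,\omega(A)>-1.
\]
Thus all curves are free and $e$ is a local biholomorphism.

(b) The case $n=1$ is trivial. A proper bimeromorphic map onto a manifold which is not finite contracts a divisor \cite{GR}. So suppose that $E\subset\M_0$ is an irreducible divisor with $\dim e(E)\le n-2$. Then $E$ is a component of $\M'\cap\M_0$. It is therefore a union of whole spheres, which form a family of dimension $n-2$. This gives $\dim e(E)\ge1$ if $n=2$, and $\dim e(E)\ge2$ if $n=3$, a contradiction.

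(c) Suppose that some fibre $e^{-1}(x)$ is infinite. Let $S$ be an irreducible analytic subset of it of smallest positive dimension $k$. Let $P\to S$ be the corresponding $\CP^1$--bundle and $e_P:P\to X$ its evaluation map. The marked points form a section, which $e_P$ maps to $x$.

Some point $y$ lies on some but not all of these spheres. The spheres through $y$ form a proper analytic subset of $S$, hence a finite set. So $e_P$ is generically finite, and $\int_Pe_P^*\omega^{k+1}>0$.

A class in $H^2(P;\R)$ is determined by its restrictions to a fibre and to the section. Therefore $e_P^*[\omega]=\frac{\omega(A)}{\xi(A)}e_P^*\xi$. Since $\xi^2=0$ and $k+1\ge2$, the integral above vanishes, a contradiction.

\medskip\noindent\emph{The example.}
Put $q(x,y)=x_0y_0+x_1y_1+x_2y_2$, and let
\[
Y=\{([x],[y])\in\CP^2\times\CP^3\mid q(x,y)=0\}.
\]
This is a smooth fourfold. Give it the restriction of the product of the Fubini--Study forms, with lines of area $1$. Let $A$ be the class of a line in the first factor. The periods of $\omega$ are integers and $\omega(A)=1$, so $A$ is $\omega$--minimal.

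The curves in the class $A$ are the lines contained in the fibres of $Y\to\CP^3$. Away from $y^*=[0:0:0:1]$ each fibre is a single line with trivial normal bundle, so $GW^Y_{0,1,A}(pt)=1$. The fibre over $y^*$ is $\CP^2$, and each of its lines is a limit of nearby fibres. So the unique section of $e$ outside this plane has no continuous extension, and $Y$ is not foliated.

To estimate the curvature we use the K\"ahler potentials $\log|x|^2+\log|y|^2$. In this normalization
\[
H=2\pi\,\frac{R(V,\overline V,W,\overline W)}{|V|^2|W|^2},
\]
and the ambient curvature is nonnegative. At a point with $|x|=|y|=1$, use the normal coordinates $x+\dot x$, $y+\dot y$, where $\dot x\perp x$ and $\dot y\perp y$. In these coordinates $Y$ has the equation
\[
q(\dot x,y)+q(x,\dot y)+q(\dot x,\dot y)=0.
\]
The linear part has norm at least $1$, because $(\bar x,0)$ is a unit vector orthogonal to $y$. So the second fundamental form satisfies
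\[
|\mathrm{II}(V,W)|\le|q(V_x,W_y)+q(W_x,V_y)|\le|V_x||W_y|+|V_y||W_x|\le|V||W|.
\]
The Gauss equation gives $R(V,\overline V,W,\overline W)\ge-|V|^2|W|^2$. That is, $H\ge-2\pi=-2\pi/\omega(A)$.

For $n>4$, take $X=Y\times\CP^{n-4}$, again with lines of area $1$. The extra factor has nonnegative curvature, so all of these properties persist.
\end{proof}

\end{document}
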